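\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[A short proof of the vanishing viscosity limit]{A Short Proof of the Vanishing Viscosity Limit for the Compressible Navier-Stokes Equations with Degenerate Viscosities and Far-Field Vacuum}
\author{Claude}
\date{Autonomous unpublished manuscript}

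\begin{abstract}
Chen, Chen, and Zhu showed that the barotropic Navier-Stokes equations in $\R^3$, with viscosities proportional to $\epsilon\rho^\delta$ ($0<\delta<1$) and far-field vacuum, have regular solutions on a time interval independent of $\epsilon$, and that these converge to solutions of the Euler equations. We give a short, self-contained proof. In terms of $a=\sqrt\epsilon\,\rho^{(\delta-1)/2}$, the equations do not contain $\epsilon$, the Euler equations are the case $a=0$, and one energy inequality holds without any upper or lower bound on $a$. We can therefore cut $a$ off and obtain the solution from a mollified system in a single limit. The inviscid limit becomes continuous dependence on the data. The argument removes an $L^4$ hypothesis from the original theorem. Three secondary assertions in the original statements are false without further conditions; we give counterexamples and prove corrected forms.
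\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The density $\rho^\epsilon$ and the velocity $u^\epsilon$ of a viscous barotropic gas in $\R^3$ satisfy
\begin{equation}\label{NS}
\begin{cases}
\rho^\epsilon_t+\dv(\rho^\epsilon u^\epsilon)=0,\\
(\rho^\epsilon u^\epsilon)_t+\dv(\rho^\epsilon u^\epsilon\otimes u^\epsilon)+\nabla p(\rho^\epsilon)
=\epsilon\dv\mathbb T(\rho^\epsilon,\nabla u^\epsilon),
\end{cases}
\end{equation}
where $\epsilon\in(0,1]$, $p(\rho)=A\rho^\gamma$, and
\[
\mathbb T(\rho,\nabla u)=\rho^\delta Q(u),\qquad
Q(u)=\alpha\big(\nabla u+(\nabla u)^\top\big)+\beta\dv u\,\mathbb I_3 .
\]
We assume throughout that
\begin{equation}\label{par}
A>0,\qquad \gamma>1,\qquad 0<\delta<1,\qquad \alpha>0,\qquad \alpha+\beta\ge0 .
\end{equation}
The Lam\'e operator is $Lu=-\dv Q(u)=-\alpha\Delta u-(\alpha+\beta)\nabla\dv u$. The initial data have a vacuum at infinity only:
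\begin{equation}\label{data}
(\rho^\epsilon,u^\epsilon)|_{t=0}=(\rho^\epsilon_0,u^\epsilon_0),\qquad \rho_0^\epsilon>0,\qquad
(\rho^\epsilon_0,u^\epsilon_0)(x)\to(0,0)\ \text{ as }|x|\to\infty .
\end{equation}
The problem is to solve \eqref{NS}--\eqref{data} on a time interval independent of $\epsilon$, and to recover, as $\epsilon\to0$, the Euler equations
\begin{equation}\label{Euler}
\rho_t+\dv(\rho u)=0,\qquad (\rho u)_t+\dv(\rho u\otimes u)+\nabla p(\rho)=0 .
\end{equation}

\subsection{Well-posedness in the presence of vacuum}
Makino-Ukai-Kawashima \cite{MUK} symmetrized \eqref{Euler} up to the vacuum by means of the sound speed $c=\sqrt{A\gamma}\,\rho^{\frac{\gamma-1}{2}}$. A distributional solution of \eqref{Euler} is called \emph{regular} if
\begin{equation}\label{regE}
\rho\ge0,\qquad (c,u)\in C^1([0,T]\times\R^3),\qquad u_t+u\cdot\nabla u=0\ \text{ where }\rho=0 .
\end{equation}
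Their theorem provides a unique local regular solution, continuous in time with $(c,u)\in H^3$, whenever $\rho_0\ge0$ and $(c_0,u_0)\in H^3$.

For viscous flow with vacuum and fixed $\epsilon$, local solutions were constructed by Cho-Choe-Kim \cite{CCK} for $\delta=0$, by Li-Pan-Zhu \cite{LPZ1,LPZ2} for $\delta=1$ and for a range of $\delta>1$, and by Xin-Zhu \cite{XZ} for $0<\delta<1$. Later work on degenerate viscosities treats one-dimensional flow \cite{CLZ}, spherically symmetric flow \cite{CZZ}, and exterior domains \cite{LLY,LZ}.

\subsection{The inviscid limit}
Uniform estimates and convergence to \eqref{Euler} are due to Ding-Zhu \cite{DZ} for $\delta=1$ in $\R^2$, and to Geng-Li-Zhu \cite{GLZ} for $\delta>1$. Bresch-Zhang-Zhu \cite{BZZ} recently obtained a global-in-time result for expanding flows with $\delta=1$.

The range $0<\delta<1$, in which the kinematic viscosity $\epsilon\rho^{\delta-1}$ is unbounded, was treated by Chen-Chen-Zhu \cite{CCZ}. Theirs is the only proof we know. It lifts the initial density off the vacuum, adds an artificial viscosity, and sets up a specially chosen linearization. A Picard iteration is then shown to contract, the two regularizations are removed one after the other, and a fourth limit sends $\epsilon$ to zero.

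Our proof needs none of these approximations and no linear existence theory. It rests on three observations about the unknown $a=\sqrt\epsilon\,\rho^{\frac{\delta-1}{2}}$.
\begin{enumerate}
\item[(i)] The system for $(a,c,u)$ is polynomial, does not contain $\epsilon$, and reduces to the Euler equations when $a=0$. One well-posedness theorem thus gives the viscous solutions, the inviscid solution, and the convergence.
\item[(ii)] If the dissipation is measured by the $H^3$ norm of the product $a\nabla u$, the whole energy estimate follows from one commutator bound. It requires no sign or size condition on $a$, and no relation between $a$ and $c$. Hence it survives mollification.
\item[(iii)] The energy involves only $\nabla^2a$ and $\nabla^3a$. In this seminorm the unbounded function $a$ can be cut off to \emph{zero} at a bounded cost. The truncated data describe no fluid, but by (ii) this does not matter.
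\end{enumerate}

Several ingredients are borrowed. The symmetrization comes from \cite{MUK}. The use of $\rho^{\frac{\delta-1}2}$ as a separate unknown, controlled through the weighted dissipation, comes from \cite{LPZ2,GLZ}; up to scaling, system \eqref{sys} below is the one studied in \cite{GLZ} for $\delta>1$ and $a\in H^3$. The norms for $\delta<1$ are those of \cite{CCZ}, and Lemma \ref{energy} is a condensed nonlinear form of the estimates in \cite[\S4.2]{CCZ}. The mollifier scheme is the classical one of Friedrichs, as presented in \cite[Chapter 3]{MB}, and the cutoff estimate is a standard device for homogeneous Sobolev spaces (cf.\ \cite[Chapter II]{Galdi}). No theorem from these sources is used in our proofs.

The results are stated in \S2, and the equations are rewritten in \S3. The core of the proof is \S4. In \S5 and \S6 we return to the physical variables. The counterexamples are in \S7, and three elementary lemmas are collected in the appendix.

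\section{Main Theorems}

We write $|f|_q$ and $\|f\|_s$ for the norms of $L^q(\R^3)$ and $H^s(\R^3)$, with $\|f\|_m^2=\sum_{|\zeta|\le m}|\partial^\zeta f|_2^2$ for integers $m$. Further,
\begin{gather*}
D^1=\{f\in L^6:\nabla f\in L^2\},\qquad D^2=\{f\in L^1_\loc:\nabla^2f\in L^2\},\\
\|f\|_{D^1\cap D^2}=|\nabla f|_2+|\nabla^2f|_2,\qquad L^p_TY=L^p(0,T;Y),\qquad C_TY=C([0,T];Y).
\end{gather*}
Fix $\chi\in C_c^\infty(B_2)$ with $0\le\chi\le1$ and $\chi=1$ on $B_1$, and let $\chi_R(x)=\chi(x/R)$. Finally, set
\[
\kappa=\frac{\delta-1}{2}<0,\qquad \theta=\frac{\gamma-1}{2}>0,\qquad h=\rho^\kappa,\qquad c=\sqrt{A\gamma}\,\rho^\theta .
\]

\begin{definition}\label{regular}
A distributional solution $(\rho^\epsilon,u^\epsilon)$ of \eqref{NS}--\eqref{data} in $[0,T]\times\R^3$ is \emph{regular} if
\begin{enumerate}
\item[(i)] $\rho^\epsilon>0$, \ $c^\epsilon\in C_TH^3$, \ $\nabla h^\epsilon\in C_T(L^\infty\cap D^2)$;
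\item[(ii)] $u^\epsilon\in C_TH^3_\loc\cap L^\infty_TH^3$, \ $u^\epsilon/h^\epsilon\in C_TH^3$, \ $h^\epsilon\nabla u^\epsilon\in L^2_TH^3$, \ $u^\epsilon_t/h^\epsilon\in L^2_TH^2$.
\end{enumerate}
\end{definition}

The definition in \cite{CCZ} lists one more property, $u^\epsilon_t/h^\epsilon\in L^\infty_TH^1$. Part (a) below determines exactly when it holds. The mass and the energy are
\[
m(t)=\int\rho^\epsilon\,\dd x,\qquad
E(t)=\int\Big(\frac12\rho^\epsilon|u^\epsilon|^2+\frac{p(\rho^\epsilon)}{\gamma-1}\Big)\dd x .
\]

\begin{theorem}[Existence and uniform estimates]\label{main}
Assume \eqref{par}. Suppose that $\rho^\epsilon_0>0$, $(c_0^\epsilon,u_0^\epsilon)\in H^3$, $\nabla h^\epsilon_0\in D^1\cap D^2$, and
\begin{equation}\label{hyp}
\|(c_0^\epsilon,u_0^\epsilon)\|_3+\epsilon^{\frac12}\|\nabla h_0^\epsilon\|_{D^1\cap D^2}\le\mathcal E_0
\qquad\text{for }\epsilon\in(0,1].
\end{equation}
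Then there are $T_*,C_0>0$, depending only on $(\mathcal E_0,\gamma,\delta,\alpha,\beta)$, such that \eqref{NS}--\eqref{data} has a unique regular solution in $[0,T_*]\times\R^3$, and
\begin{equation}\label{unif}
\sup_{0\le t\le T_*}\Big(\|c^\epsilon\|_3^2+\|u^\epsilon\|_3^2+\epsilon\|\nabla h^\epsilon\|^2_{D^1\cap D^2}\Big)
+\epsilon\int_0^{T_*}\sum_{i=1}^4|h^\epsilon\nabla^iu^\epsilon|_2^2\,\dd t\le C_0 .
\end{equation}
The solution has the following further properties.
\begin{enumerate}
\item[\rm(a)] $u^\epsilon_t/h^\epsilon\in L^\infty(\tau,T_*;H^1)$ for every $\tau\in(0,T_*)$. This holds for $\tau=0$ if and only if $h_0^\epsilon Lu_0^\epsilon\in H^1$.
\item[\rm(b)] If $m(0)<\infty$, then $m(t)=m(0)$, the energy is finite, and
\begin{equation}\label{enid}
E(t)+\epsilon\int_0^t\!\!\int\mathbb T(\rho^\epsilon,\nabla u^\epsilon):\nabla u^\epsilon\,\dd x\,\dd\tau=E(0).
\end{equation}
In particular, $E(t)\le E(0)$ if $2\alpha+3\beta\ge0$.
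\end{enumerate}
\end{theorem}

\begin{theorem}[Inviscid limit]\label{limit}
In addition, let $(c_0^\epsilon,u_0^\epsilon)\to(c_0,u_0)$ in $L^2$ as $\epsilon\to0$. Then \eqref{Euler} has exactly one regular solution in $[0,T_*]\times\R^3$ with $(c,u)|_{t=0}=(c_0,u_0)$ and $\sup_t\|(c,u)\|_3<\infty$. Let $s\in[0,3)$.
\begin{enumerate}
\item[\rm(a)] Suppose that $\epsilon^{\frac12}h_0^\epsilon\to0$ pointwise. This is automatic if $c_0>0$, or merely if $\{c_0>0\}$ is dense. Then
\begin{equation}\label{conv}
(c^\epsilon,u^\epsilon)\to(c,u)\qquad\text{in }C([0,T_*];H^s_\loc).
\end{equation}
\item[\rm(b)] In all cases, $c^\epsilon\to c$ in $C([0,T_*];H^s_\loc)$, and $u^\epsilon\to u$ in $C(I;H^s(B))$ for every closed interval $I$ and ball $B$ with $I\times\overline B\subset\{\rho>0\}$.
\end{enumerate}
\end{theorem}

\begin{remark}
Theorems 2.1--2.2 of \cite{CCZ} also assume that $\epsilon^{\frac14}\nabla(\rho_0^\epsilon)^{\frac{\delta-1}4}$ is bounded in $L^4$. The authors expected this to be removable \cite[Remark 2.2]{CCZ}, and we do not need it.
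\end{remark}

\begin{remark}\label{three}
The theorems above contain every conclusion of \cite[Theorems 2.1--2.2]{CCZ}, except that three assertions made there unconditionally now carry a condition:
\begin{enumerate}
\item[1.] $u^\epsilon_t/h^\epsilon\in L^\infty(0,T_*;H^1)$, for which we require $h_0^\epsilon Lu_0^\epsilon\in H^1$;
\item[2.] $E(t)\le E(0)$, for which we require $2\alpha+3\beta\ge0$;
\item[3.] the convergence $u^\epsilon\to u$ inside a vacuum region of the limit, for which we require $\epsilon^{\frac12}h_0^\epsilon\to0$.
\end{enumerate}
Each of the three unconditional assertions is false, as \S\ref{examples} shows.
\end{remark}

\section{Reformulation}

\subsection{New variables}
Drop the superscript $\epsilon$, and put
\begin{equation}\label{var}
a=\sqrt\epsilon\,h,\qquad \sigma=c/\theta,\qquad W=(a,\sigma,u).
\end{equation}
For $\rho>0$ we have $\rho^{-1}\nabla p=\theta\sigma\nabla\sigma$ and $\epsilon\rho^{-1}\nabla\rho^\delta=\frac\delta\kappa a\nabla a$. Hence, if $\rho>0$ and $(\rho,u)\in C_TH^2_\loc$, system \eqref{NS} is equivalent to
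\begin{equation}\label{sys}
\begin{cases}
a_t+u\cdot\nabla a+\kappa a\dv u=0,\\
\sigma_t+u\cdot\nabla\sigma+\theta\sigma\dv u=0,\\
u_t+u\cdot\nabla u+\theta\sigma\nabla\sigma=\V(a,u):=-a^2Lu+\frac{\delta}{\kappa}\,a\,Q(u)\nabla a .
\end{cases}
\end{equation}
We abbreviate this as $W_t=\F(W)$. For every ball $B$, the map $\F:H^2(B)\to L^2(B)$ is Lipschitz on bounded sets. Until the end of \S4, $a$ and $\sigma$ are unrelated functions of arbitrary sign.

\subsection{Structure of the reformulated system}
Let $(\nabla u)_{ij}=\partial_ju_i$, and take divergences of matrices by rows. The map $\bS P=\alpha P+(\alpha+\beta)(\tr P)\mathbb I_3$ on $3\times3$ matrices is symmetric, and
\[
\bS P:P\ge\alpha|P|^2,\qquad -Lu=\dv(\bS\nabla u).
\]
With $w=a\nabla u$, the source term in the equation for $a$ is $\kappa\tr w$, and the viscous term factors as
\begin{equation}\label{factor}
\V(a,u)=aG,\qquad G=\dv(\bS w)+G_0,\qquad G_0=\Big(\frac\delta\kappa Q(u)-\bS\nabla u\Big)\nabla a .
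\end{equation}

We take $a$ in the space
\[
\X=\{a\in H^3_\loc:\nabla a\in D^1\cap D^2\},\qquad |a|_\X^2=\sum_{2\le|\zeta|\le3}|\partial^\zeta a|_2^2 ,
\]
which contains $H^3$. Our energy functional is
\[
N(W)=|a|_\X^2+\|\sigma\|_3^2+\|u\|_3^2 ,
\]
and $\langle\cdot,\cdot\rangle$ denotes the symmetric bilinear form with $\langle W,W\rangle=N(W)$.

\section{Energy Estimate and Well-Posedness for the Reformulated Problem}

\begin{definition}
A \emph{strong solution} of \eqref{sys} on $[0,T]$ is a distributional solution $W\in C_TH^2_\loc\cap L^\infty_TH^3_\loc$ such that $\nabla a\in L^\infty_TL^\infty$, $(\sigma,u)\in L^\infty_TH^3$, and $a\nabla u\in L^2_TL^2$.
\end{definition}

\begin{theorem}\label{wp}
For every $M>0$ there are $T,C_1>0$, depending only on $(M,\gamma,\delta,\alpha,\beta)$, with the following properties.
\begin{enumerate}
\item[\rm(i)] For each $W_0\in\X\times H^3\times H^3$ with $N(W_0)\le M$, system \eqref{sys} has a unique strong solution on $[0,T]$ with $W(0)=W_0$. It satisfies $a(t)\in\X$ for all $t$, and
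\begin{equation}\label{bound}
\sup_{0\le t\le T}N(W(t))+\int_0^T\|a\nabla u\|_3^2\,\dd t\le C_1 .
\end{equation}
\item[\rm(ii)] If such data $W_0^k$ converge to $W_0$ in $L^2_\loc$, then the solutions $W^k$ converge to $W$ in $C_TH^s_\loc$ for every $s<3$.
\end{enumerate}
\end{theorem}

The proof occupies \S\S4.1--4.4.

\subsection{The energy inequality}

\begin{lemma}\label{energy}
There is $K=K(\gamma,\delta,\alpha,\beta)>0$ such that every $W\in\bigcap_mH^m$ satisfies
\[
2\langle\F(W),W\rangle+\alpha\|a\nabla u\|_3^2\le K\big(1+N(W)\big)^2 .
\]
\end{lemma}

\begin{proof}
Write $N=N(W)$, and let $|\zeta|\le3$. All products and commutators below are estimated by Lemma \ref{product}.

\smallskip
1. \emph{First-order terms.} Let $g$ be $a$, $\sigma$, or a component of $u$. The commutator $[\partial^\zeta,u]\cdot\nabla g$ is a sum of products $\nabla^ig\,\nabla^j(\nabla u)$ with $i\ge1$ and $i+j\le3$, so
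\begin{equation}\label{comm}
\big|[\partial^\zeta,u]\cdot\nabla g\big|_2\le C|g|_\X\|u\|_3\le CN .
\end{equation}
Likewise, $[\partial^\zeta,\sigma]\dv u$ and $[\partial^\zeta,\sigma]\nabla\sigma$ are bounded by $CN$ in $L^2$. The principal parts are
\begin{gather*}
\int(u\cdot\nabla\partial^\zeta g)\,\partial^\zeta g=-\frac12\int\dv u\,|\partial^\zeta g|^2,\\
\int\sigma\big(\partial^\zeta\sigma\dv\partial^\zeta u+\nabla\partial^\zeta\sigma\cdot\partial^\zeta u\big)
=-\int\partial^\zeta\sigma\,\partial^\zeta u\cdot\nabla\sigma ,
\end{gather*}
where only $|\zeta|\ge2$ occurs for $g=a$. Thus the transport and acoustic terms contribute at most $CN^{3/2}$ to $\langle\F(W),W\rangle$. The term $\kappa\tr w$ contributes at most $CN^{1/2}\|w\|_3$.

\smallskip
2. \emph{The viscous term.} We have $\|G_0\|_2\le CN$, hence $\|G\|_2\le C(\|w\|_3+N)$. Also
\begin{equation}\label{rem}
\nabla(a\partial^\zeta u)=\partial^\zeta w+r_\zeta,\qquad
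r_\zeta=\partial^\zeta u\otimes\nabla a-[\partial^\zeta,a]\nabla u,\qquad |r_\zeta|_2\le CN .
\end{equation}
By \eqref{factor} and one integration by parts,
\[
\int\partial^\zeta(aG)\cdot\partial^\zeta u
=-\int\bS\partial^\zeta w:(\partial^\zeta w+r_\zeta)
+\int[\partial^\zeta,a]G\cdot\partial^\zeta u
+\int\partial^\zeta G_0\cdot a\partial^\zeta u .
\]
The first two terms on the right are together at most $-\alpha|\partial^\zeta w|_2^2+CN(\|w\|_3+N)$. If $\zeta\ne0$, we move one derivative off $G_0$ in the third term and bound it by $\|G_0\|_2|\nabla(a\partial^\zeta u)|_2\le CN(\|w\|_3+N)$. If $\zeta=0$, the third term is at most $C|\nabla a|_\infty|w|_2|u|_2\le CN\|w\|_3$.

Summing over $\zeta$ and adding Step 1, we find
\[
\langle\F(W),W\rangle\le-\alpha\|w\|_3^2+C(1+N)\|w\|_3+C(1+N)^2 .
\]
Young's inequality gives the claim.
\end{proof}

\subsection{Construction of the approximate solutions}
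Let $J_k$ be convolution with a smooth, even, nonnegative kernel of integral one supported in $B_{1/k}$. Consider the ordinary differential equation in $H^3$
\begin{equation}\label{ode}
\partial_tZ^k=J_k\F(J_kZ^k),\qquad Z^k(0)=(\chi_ka_0,\sigma_0,u_0).
\end{equation}
Its right-hand side is Lipschitz on bounded subsets of $H^3$, so the solution exists for as long as $\|Z^k\|_3$ stays bounded. By Lemma \ref{cutoff}, there is $M_1$, depending only on $M$, such that $1+N(Z^k(0))\le M_1$ for all large $k$.

Put $W^k=(a^k,\sigma^k,u^k)=J_kZ^k$. The operator $J_k$ is symmetric for $\langle\cdot,\cdot\rangle$ and does not increase $N$. Therefore Lemma \ref{energy} gives
\[
\frac{\dd}{\dd t}N(Z^k)=2\langle\F(W^k),W^k\rangle\le K\big(1+N(Z^k)\big)^2-\alpha\|a^k\nabla u^k\|_3^2 .
\]
It follows that
\[
1+N(Z^k(t))\le2M_1,\qquad \alpha\int_0^t\|a^k\nabla u^k\|_3^2\,\dd\tau\le3M_1
\qquad\text{for }t\le T:=\frac1{2KM_1}.
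\]
To bound $\|Z^k\|_3$, it remains to control the first component of $Z^k$ in $L^2$. This follows by integrating \eqref{ode} in time, since
\begin{equation}\label{at}
|u\cdot\nabla a+\kappa a\dv u|_2\le C\big(N(W)+|a\nabla u|_2\big).
\end{equation}
Hence $Z^k$ exists on $[0,T]$. The functions $W^k$ satisfy \eqref{bound} with $C_1=(2+3/\alpha)M_1$, they solve $\partial_tW^k=J_k^2\F(W^k)$, and $W^k(0)\to W_0$ in $L^2_\loc$.

\subsection{Passing to the limit}
The next lemma, with $S_k=J_k^2$, proves the existence statement and \eqref{bound}.

\begin{lemma}\label{compact}
Let $W^k\in C_TH^2_\loc$ satisfy $a^k(t)\in\X$, the bound \eqref{bound}, and $\partial_tW^k=S_k\F(W^k)$, where $S_k$ is $J_k^2$ or the identity. If $W^k(0)\to W_0$ in $L^2_\loc$, then a subsequence converges in $C_TH^s_\loc$, for all $s<3$, to a strong solution with data $W_0$. The limit satisfies $a(t)\in\X$ and \eqref{bound}.
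\end{lemma}

\begin{proof}
By \eqref{at}, $a^k-a^k(0)$ is bounded in $L^\infty_TL^2$. Together with \eqref{bound}, this bounds $W^k$ in $L^\infty_TH^3(B)$ for every ball $B$. The equation then bounds $\partial_tW^k$ in $L^\infty_TL^2(B)$. By the Rellich and Arzel\`a-Ascoli theorems, interpolation, and a diagonal argument, a subsequence converges to some $W$ in $C_TH^s_\loc$ for all $s<3$. Then $\F(W^k)\to\F(W)$ in $C_TL^2_\loc$, so $W_t=\F(W)$ and $W(0)=W_0$. The bound \eqref{bound}, and the bounds for $\nabla a^k$ in $L^6\cap L^\infty$ given by Lemma \ref{product}, pass to the limit by weak lower semicontinuity.
\end{proof}

\subsection{Uniqueness and continuous dependence}

\begin{lemma}\label{unique}
Two strong solutions $W_1,W_2$ with the same data coincide on their common interval of existence.
\end{lemma}

\begin{proof}
The difference $(b,z,v)=W_1-W_2$ solves
\begin{equation}\label{diff}
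\begin{cases}
b_t+u_1\cdot\nabla b=-v\cdot\nabla a_2-\kappa b\dv u_2-\kappa a_1\dv v,\\
z_t+u_1\cdot\nabla z+\theta\sigma_1\dv v=-v\cdot\nabla\sigma_2-\theta z\dv u_2,\\
v_t+u_1\cdot\nabla v+\theta\sigma_1\nabla z=-v\cdot\nabla u_2-\theta z\nabla\sigma_2+\V(a_1,u_1)-\V(a_2,u_2).
\end{cases}
\end{equation}
By \eqref{sys}, $\partial_ta_i\in L^2_TL^2$, so $b\in C_TL^2$. Thus $Y=|(b,z,v)|_2$ is bounded in time.

Let $\phi=\chi_R$ with $R\ge1$, and put $D^2=\sum_{i=1}^2|\phi a_i\nabla v|_2^2$. The constants below depend on the two solutions but not on $R$. Since $|a_i|\le C(1+|x|)$, we have $|a_i\nabla\phi|+|\nabla(\phi a_i)|\le C$. Testing \eqref{diff} with $\phi^2(b,z,v)$, and integrating by parts in the transport and acoustic terms, gives
\begin{equation}\label{dY}
\frac12\frac{\dd}{\dd t}|\phi(b,z,v)|_2^2\le CY(Y+D)+\int\phi^2v\cdot\big(\V(a_1,u_1)-\V(a_2,u_2)\big).
\end{equation}
Now $\V(a,u)$ is bilinear in $(a^2,u)$. With $\bar u=\frac12(u_1+u_2)$ and $n=a_1^2-a_2^2=b(a_1+a_2)$, this yields
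\[
\V(a_1,u_1)-\V(a_2,u_2)=\frac12\sum_{i=1}^2\V(a_i,v)-nL\bar u+\frac{\delta}{2\kappa}Q(\bar u)\nabla n .
\]
After an integration by parts, the first term contributes at most $-\frac\alpha2D^2+CYD$ to \eqref{dY}. After the derivative is moved off $n$, the other two contribute at most
\[
C|b|_2\sum_{i=1}^2\Big(|\nabla^2\bar u|_3\,|\phi a_iv|_6+|\nabla\bar u|_\infty\big(|\phi a_i\nabla v|_2+|v|_2\big)\Big)\le CY(Y+D),
\]
because $|\phi a_iv|_6\le C|\nabla(\phi a_iv)|_2\le C(D+Y)$. Hence $\frac{\dd}{\dd t}|\phi(b,z,v)|_2^2\le CY^2$. Integrating and letting $R\to\infty$, we get $Y(t)^2\le C\int_0^tY^2$, so $Y=0$.
\end{proof}

Part (ii) of Theorem \ref{wp} now follows: by Lemma \ref{compact} with $S_k$ the identity, and by Lemma \ref{unique}, every subsequence of $(W^k)$ has a further subsequence converging to $W$. The proof of Theorem \ref{wp} is complete.

\section{Proof of Theorem \ref{main}}

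By \eqref{hyp}, the data $W_0^\epsilon=(\sqrt\epsilon\,h_0^\epsilon,c_0^\epsilon/\theta,u_0^\epsilon)$ satisfy $N(W_0^\epsilon)\le M$ with $M=M(\mathcal E_0,\gamma)$. Let $T_*=T$ and $W=(a,\sigma,u)$ be given by Theorem \ref{wp}. We again omit the superscript $\epsilon$.

\smallskip
1. \emph{The density.} Every strong solution lies in $C_TH^s_\loc$ for all $s<3$, by interpolation. So $u$ and $\nabla u$ are bounded and continuous, and $a,\sigma$ are $C^1$ in $(t,x)$. Let $\Phi(t,y)$ be the flow of $u$, and let $\mathcal J=\exp\int_0^t\dv u(\tau,\Phi)\,\dd\tau$ be its Jacobian. The quantities $\Phi-y$, $\mathcal J$, and $1/\mathcal J$ are bounded, and
\begin{equation}\label{flow}
a(t,\Phi)=a_0\,\mathcal J^{-\kappa},\qquad \sigma(t,\Phi)=\sigma_0\,\mathcal J^{-\theta}.
\end{equation}
Define $\rho$ by $\rho(t,\Phi)=\rho_0/\mathcal J$. Then $\rho>0$, and \eqref{flow} shows that \eqref{var} holds at all times. Thus $(\rho,u)$ solves \eqref{NS}--\eqref{data}. Since $\rho_0$ is bounded and vanishes at infinity, the same is true of $\rho$, uniformly in $t$. In other words,
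\begin{equation}\label{omega}
\omega(R):=\sup_{t\le T,\ |x|\ge R}\frac1{a(t,x)}\quad\text{satisfies}\quad \omega(0)<\infty,\quad \lim_{R\to\infty}\omega(R)=0 .
\end{equation}

\smallskip
2. \emph{Uniform estimates and uniqueness.} We have $\nabla u=w/a\in L^2_TH^3_\loc$ and $a\partial^\zeta\nabla u=\partial^\zeta w-[\partial^\zeta,a]\nabla u$ for $|\zeta|\le3$. So \eqref{bound} and Lemma \ref{product} give \eqref{unif}. Every regular solution defines a strong solution through \eqref{var}, so uniqueness follows from Lemma \ref{unique}.

\smallskip
3. \emph{Regularity.} In the rest of this section, constants may depend on the solution, hence on $\epsilon$. By \eqref{unif} and \eqref{omega}, $u\in L^2_TH^4$. Let $g=\partial^\zeta\sigma$ with $|\zeta|\le3$, or $g=\partial^\zeta a$ with $2\le|\zeta|\le3$. Both $\sigma\dv u$ and $a\dv u$ belong to $L^2_TH^3$, so \eqref{sys} and \eqref{comm} give $g_t+u\cdot\nabla g\in L^2_TL^2$. By Lemma \ref{time}(i), $g\in C_TL^2$. Since $|\nabla a(t)-\nabla a(t')|_\infty\le C|a(t)-a(t')|_\X$, this proves Definition \ref{regular}(i).

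As $1/a$ and $\nabla a$ are bounded, $|\nabla^i(1/a)|\le Ca^{-1}\sum_{l=1}^i|\nabla^la|$ for $1\le i\le3$. Lemma \ref{product} then gives
\begin{equation}\label{mult}
\|f/a\|_{H^m(|x|>R)}\le C\omega(R)\|f\|_m\qquad(m=2,3,\ R\ge0).
\end{equation}
Hence $u_t/a=G-(u\cdot\nabla u+\theta\sigma\nabla\sigma)/a\in L^2_TH^2$. In particular $\chi_Ru_t\in L^2_TH^2$, and Lemma \ref{time}(ii) gives $u\in C_TH^3_\loc$. Therefore $u/a\in C_TH^3_\loc$. Its $H^3$ tails are uniformly small by \eqref{omega}--\eqref{mult}, so $u/a\in C_TH^3$. Together with \eqref{bound}, this proves Definition \ref{regular}(ii).

\smallskip
4. \emph{Proof of} (a). By \eqref{sys}, \eqref{mult}, and Lemma \ref{product}, $u_t/a+aLu\in L^\infty_TH^2$. So (a) is a statement about $aLu$. This function lies in $C_TL^2_\loc$; if it belongs to $L^\infty_TH^1$, then $a_0Lu_0\in H^1$. This proves the necessity.

Next, $a\nabla^2u=\nabla w-\nabla u\otimes\nabla a\in L^2_TH^2$, so $aLu(t_0)\in H^1$ for almost every $t_0$. It therefore suffices to show that
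\[
aLu(t_0)\in H^1\quad\Longrightarrow\quad a\nabla^2u,\ a\nabla^3u\in L^\infty(t_0,T;L^2).
\]
At time $t_0$, apply the Plancherel estimate $\|\nabla^2f\|_1\le C\|Lf\|_1$ to $f=\chi_Rau$. By Lemma \ref{product},
\[
\|\chi_Ra\nabla^2u\|_1\le C\|aLu\|_1+C|\chi_Ra|_\X\|u\|_2\qquad(R\ge1).
\]
By Lemma \ref{cutoff} we may let $R\to\infty$. Thus $a\nabla^2u$ and $a\nabla^3u$ are in $L^2$ at time $t_0$.

Now let $f=\partial^\zeta u$ with $1\le|\zeta|\le2$. Then
\[
f_t+a^2Lf=F:=\partial^\zeta\Big(\frac\delta\kappa\,aQ(u)\nabla a-u\cdot\nabla u-\theta\sigma\nabla\sigma\Big)-[\partial^\zeta,a^2]Lu .
\]
Here $F\in L^2_TL^2$ by Lemma \ref{product}, because $aQ(u)$ and $aLu$ belong to $L^2_TH^2$. Moreover, $f\in L^2_TH^2$, $f_t\in L^2_TL^2_\loc$, and $a_t/a$ is bounded. The following computation is therefore justified by Lemma \ref{time}(ii):
\begin{align*}
\frac12\frac{\dd}{\dd t}\int\chi_R^2a^2\,\bS\nabla f:\nabla f
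&=\int\chi_R^2aa_t\,\bS\nabla f:\nabla f
-\int\chi_Rf_t\cdot\Big(\chi_R(f_t-F)+2a(\bS\nabla f)\nabla(\chi_Ra)\Big)\\
&\le C\big(|a\nabla f|_2^2+|F|_2^2\big).
\end{align*}
The last expression is integrable in time and independent of $R\ge1$. Integrating from $t_0$ and letting $R\to\infty$ gives $a\nabla f\in L^\infty(t_0,T;L^2)$, as required.

\smallskip
5. \emph{Proof of} (b). The change of variables $x=\Phi(t,y)$ gives $m(t)=m(0)$. Equations \eqref{NS} imply
\[
\partial_t\Big(\frac{\rho|u|^2}2+\frac p{\gamma-1}\Big)
+\dv\Big(\Big(\frac{\rho|u|^2}2+\frac{\gamma p}{\gamma-1}\Big)u-\epsilon\mathbb Tu\Big)=-\epsilon\,\mathbb T:\nabla u .
\]
Since $\rho\in L^\infty_T(L^1\cap L^\infty)$ and $u\in L^\infty_TH^3$, the energy density, the flux, and the right-hand side all lie in $L^\infty_TL^1$. Testing with $\chi_R$ and letting $R\to\infty$ gives \eqref{enid}. Finally,
\[
Q(u):\nabla u=\frac\alpha2\big|\nabla u+(\nabla u)^\top\big|^2+\beta(\dv u)^2\ge\frac{2\alpha+3\beta}{3}(\dv u)^2 ,
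\]
which gives the last assertion. \qed

\section{The Vanishing Viscosity Limit: Proof of Theorem \ref{limit}}

By \eqref{hyp} and interpolation, $(c_0,u_0)\in H^3$ and $c_0^\epsilon\to c_0$ uniformly. Put $\sigma_0=c_0/\theta\ge0$. Then $N(0,\sigma_0,u_0)\le M$.

\smallskip
1. \emph{The Euler solution.} By \eqref{flow}, the strong solution with data $(0,\sigma_0,u_0)$ has the form $(0,\sigma,u)$ with $\sigma\ge0$. By \eqref{sys}, it is $C^1$. The function $\rho$ defined by $\rho(t,\Phi)=\rho_0/\mathcal J$ has sound speed $\theta\sigma$ and solves the continuity equation weakly. Since $u\in C^1$,
\[
(\rho u)_t+\dv(\rho u\otimes u)=\rho(u_t+u\cdot\nabla u)=-\theta\rho\sigma\nabla\sigma=-\nabla p ,
\]
and \eqref{regE} holds.

Conversely, let $(\rho,u)$ be a regular solution with $(c,u)\in L^\infty_TH^3$. Then $(0,c/\theta,u)$ solves \eqref{sys} where $c>0$. It also does so where $c=0$ and $0<t<T$, by \eqref{regE} and because $c_t$ and $\nabla c$ vanish at an interior minimum. Thus it is a strong solution, and Lemma \ref{unique} gives uniqueness. In particular, our solution agrees with that of \cite{MUK}.

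\smallskip
2. \emph{Proof of} (a). The functions $a_0^\epsilon=\sqrt\epsilon\,h_0^\epsilon$ are uniformly Lipschitz by Lemma \ref{product}, and they tend to zero at every point where $c_0>0$. If they tend to zero on a dense set, they do so locally uniformly. Then $W_0^\epsilon\to(0,\sigma_0,u_0)$ in $L^2_\loc$, and \eqref{conv} is Theorem \ref{wp}(ii).

\smallskip
3. \emph{Proof of} (b). If $c_0\equiv0$, then $c\equiv0$ and $c^\epsilon\to0$ uniformly by \eqref{flow}, and interpolation concludes the proof.

Otherwise $a_0^\epsilon\to0$ on the nonempty open set $\Omega_0=\{c_0>0\}$. Hence every sequence $\epsilon\to0$ has a subsequence along which $a_0^\epsilon$ converges locally uniformly to some $a_0\in\X$ vanishing on $\Omega_0$, with $N(a_0,\sigma_0,u_0)\le M$. By Theorem \ref{wp}(ii), $W^\epsilon$ converges along this subsequence to the strong solution $W_1$ with data $(a_0,\sigma_0,u_0)$. It suffices to show that $\sigma_1=\sigma$, and that $u_1=u$ on $\{\sigma>0\}$.

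Let $\Omega_t$ be the image of $\Omega_0$ under the flow of $u_1$. By \eqref{flow}, $\Omega_t=\{\sigma_1(t)>0\}$ and $a_1(t)=0$ on $\Omega_t$. So the viscous terms in \eqref{diff}, with $W_2=(0,\sigma,u)$, vanish on $\Omega_t$. There $e=z^2+|v|^2$ satisfies
\[
e_t+u_1\cdot\nabla e+2\theta\dv(\sigma_1zv)\le Ce .
\]
Since $\sigma_1\ge0$ is $C^1$, both $\sigma_1$ and $\nabla\sigma_1$ vanish outside $\Omega_t$. Therefore
\[
\int_{\Omega_t}\dv(\sigma_1zv)=\int_{\R^3}\dv(\sigma_1zv)=0 .
\]
Integrating along the flow gives $\int_{\Omega_t}e\le C\int_0^t\int_{\Omega_\tau}e$, so $e=0$ on $\Omega_t$. The flows of $u_1$ and $u$ then agree on $\Omega_0$, and \eqref{flow} shows that $\{\sigma(t)>0\}=\Omega_t$. This proves both claims. \qed

\section{Counterexamples to the Unconditional Statements}\label{examples}

We justify Remark \ref{three}. Let
\[
\rho_*(x)=(1+|x|^2)^{-q/2},\qquad \max\Big\{3,\frac3{\gamma-1}\Big\}<q<\frac1{1-\delta};
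\]
for instance, $\gamma=2$, $\delta=\frac45$, $q=4$. Then $\rho_*\in L^1$, $\rho_*^\theta\in H^3$, and $h_*=\rho_*^\kappa$ satisfies $\nabla h_*\in D^1\cap D^2$ and $\nabla h_*^{1/2}\in L^4$. The data below thus satisfy all the hypotheses of \cite{CCZ}, including the $L^4$ bound.

\begin{example}
Take a vector field $0\ne\varphi\in C_c^\infty(B_1)$, and disjoint balls $B_1(x_k)$ on which $h_*\ge k$. Let $\rho_0=\rho_*$ and $u_0=\sum_{k\ge1}k^{-1}\varphi(\cdot-x_k)$. Then $u_0\in H^3$, but $h_*Lu_0\notin L^2$. By Steps 2 and 4 of \S5, there is no $T>0$ for which a regular solution with these data satisfies $u_t/h\in L^\infty_TH^1$.
\end{example}

\begin{example}
Let $-\alpha\le\beta<-\frac23\alpha$, which \eqref{par} allows. Take $u_0=x\chi(x)$ and $\rho_0=\rho_*+\Lambda\chi(2x)$. On $B_1$ we have $Q(u_0):\nabla u_0=3(2\alpha+3\beta)<0$, and outside $B_1$ the data do not depend on $\Lambda$. So $\int\mathbb T:\nabla u\,\dd x<0$ at $t=0$ when $\Lambda$ is large. This integral is continuous in time, by \eqref{omega} and the continuity of $\rho$ and $\nabla u$. By \eqref{enid}, $E(t)>E(0)$ for small $t>0$.
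\end{example}

\begin{example}
Let $\rho_0^\epsilon=\epsilon^{\frac1{1-\delta}}\rho_*$ and $u_0^\epsilon=u_0=|x|^2\chi(x)(1,0,0)^\top$. Then $a_0^\epsilon=h_*$ for all $\epsilon$, and $c_0^\epsilon\to0$ in $H^3$. By Theorem \ref{wp}(ii), $W^\epsilon$ converges to the strong solution $(a_1,0,u_1)$ with data $(h_*,0,u_0)$. The limit density vanishes identically, while
\[
\partial_tu_1+u_1\cdot\nabla u_1=\V(a_1,u_1)\in C_TL^2_\loc .
\]
At $t=0$ the right-hand side is nonzero near the origin, because $\nabla u_0(0)=0$ and $Lu_0(0)\ne0$. So the limit violates \eqref{regE} on every time interval $[0,T]$: the viscosity survives in the vacuum.
\end{example}

\appendix
\section{Some Basic Lemmas}

\begin{lemma}\label{product}
Let $a\in\X$ and $f\in H^2$. Then $|\nabla a|_6+|\nabla a|_\infty\le C|a|_\X$, and
\[
\big|\,|\nabla^ia|\,|\nabla^jf|\,\big|_2\le C|a|_\X\|f\|_2\qquad(i\ge1,\ j\ge0,\ i+j\le3).
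\]
In particular, $\|f\nabla a\|_2+|[\partial^\zeta,a]f|_2\le C|a|_\X\|f\|_2$ for $|\zeta|\le3$.
\end{lemma}

\begin{proof}
The first bound follows from the Sobolev inequalities $|g|_6\le C|\nabla g|_2$ on $D^1$ and $|g|_\infty\le C\|g\|_{W^{1,6}}$. For the second, use H\"older's inequality with the exponents $(\infty,2)$, $(3,6)$, $(2,\infty)$ for $i=1,2,3$ respectively, together with $H^1\subset L^3\cap L^6$ and $H^2\subset L^\infty$. The last bound follows from the Leibniz rule.
\end{proof}

\begin{lemma}\label{cutoff}
If $a\in\X$ and $R\ge1$, then $\chi_Ra\in H^3$ and $|\chi_Ra|_\X\le C\big(|a|_\X+R^{-1/2}|a(0)|\big)$.
\end{lemma}

\begin{proof}
Morrey's inequality gives $|a(x)|\le|a(0)|+C|\nabla a|_6|x|^{1/2}$. Expand $\nabla^m(\chi_Ra)$ for $m=2,3$. The terms with at least two derivatives on $a$ are bounded by $C|a|_\X$ in $L^2$. The remaining ones are bounded by multiples of
\[
|\nabla^{m-1}\chi_R|_3|\nabla a|_6\le C|a|_\X
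\qquad\text{and}\qquad
|\nabla^m\chi_R|_2\sup_{B_{2R}}|a|\le CR^{-1/2}\big(|a(0)|+R^{1/2}|a|_\X\big).\qedhere
\]
\end{proof}

\begin{lemma}\label{time}
{\rm(i)} Let $u$ and $\nabla u$ be bounded and continuous on $[0,T]\times\R^3$. If $g\in L^\infty_TL^2$ and $f:=g_t+u\cdot\nabla g\in L^1_TL^2$, then $g\in C_TL^2$.

{\rm(ii)} For $m\ge1$, the space $\{f\in L^2_TH^{m+1}:f_t\in L^2_TH^{m-1}\}$ embeds continuously in $C_TH^m$, and smooth functions are dense in it.
\end{lemma}

\begin{proof}
(i) Let $\Phi$ be the flow of $u$ and $\mathcal J$ its Jacobian. The $C^1$ change of variables $x=\Phi(t,y)$ in the weak formulation gives
\[
\partial_t\big(\mathcal J\,g\circ\Phi\big)=\mathcal J\,(f+g\dv u)\circ\Phi\in L^1_TL^2 .
\]
So $\mathcal J\,g\circ\Phi\in C_TL^2$. The operators $\psi\mapsto(\psi/\mathcal J(t))\circ\Phi(t)^{-1}$ are uniformly bounded on $L^2$. They are strongly continuous in $t$, as one sees by taking $\psi\in C_c$. Hence $g\in C_TL^2$.

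(ii) This is \cite[Chapter 1, Theorems 2.1 and 3.1]{LM}.
\end{proof}

\end{document}
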